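\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\def\F{\mathbb F}
\def\A{\mathbb A}
\def\U{\mathbb U}
\def\ad{\operatorname{ad}}

\begin{document}
\title{\bf Lowering-raising triples, down-up relations, and Drinfeld polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The lowering-raising (LR) triples attached to $U_q(\mathfrak{sl}_2)$ satisfy six cubic relations. These relations define a $\mathbb Z_3$-symmetric down-up algebra $\A$. For $q$ not a root of unity we classify all finite-dimensional irreducible $\A$-modules, with no restriction on multiplicities. There are five families, each parametrized by the polynomials with constant term $1$. We construct the modules explicitly, locate the LR triples among them, and show that every one has a rotator and reflectors. We also show that $\A$ is a flat deformation of a twist of the positive part of quantum affine $\mathfrak{sl}_3$, and that flatness fails for generic down-up parameters.
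\end{abstract}

\section{Introduction}

LR triples were introduced and classified by Terwilliger \cite{lrt}, and studied further by Nomura \cite{nom1,nom2}. They originate in the equitable presentation of $U_q(\mathfrak{sl}_2)$ \cite{equit}. Each map in an LR triple has a one-dimensional kernel, and in this respect LR triples resemble Leonard pairs. For Leonard pairs one removes the restriction on multiplicities by passing to tridiagonal pairs. Ito and Terwilliger \cite{aug} classified these, for $q$ not a root of unity, by means of Drinfeld polynomials. Here we take the corresponding step for the LR triples attached to $U_q(\mathfrak{sl}_2)$.

The objects to be classified are the following. Let $\F$ be an algebraically closed field of characteristic zero, and fix a nonzero $q\in\F$ that is not a root of unity. By a {\it string of diameter $n$} we mean an ordered pair of linear maps $X,Y$ that act on some basis $\{v_i\}_{i=0}^n$ by
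\begin{equation}\label{eq:string}
Xv_i=v_{i-1},\qquad Yv_i=\varphi_{i+1}v_{i+1},\qquad \varphi_i=(1-q^i)(1-q^{i-n-1}),
\end{equation}
where $v_{-1}=v_{n+1}=0$. Call $(A,B)$, $(B,C)$, $(C,A)$ the {\it cyclic pairs} of a triple $A,B,C$. In the LR triple ${\rm NBG}_d(\F;q)$ of \cite[Example~28.1]{lrt}, suitably scaled, each cyclic pair is a string. We allow each cyclic pair to be an arbitrary direct sum of strings. The resulting triples are exactly the nilpotent solutions of the relations
\begin{align}
X^2Y-(q+q^2)XYX+q^3YX^2&=(1-q)(1-q^2)X,\label{eq:r1}\\
XY^2-(q+q^2)YXY+q^3Y^2X&=(1-q)(1-q^2)Y,\label{eq:r2}
\end{align}
imposed for each cyclic pair $(X,Y)$; see Lemma \ref{lem:strings}. Let $\A$ be the algebra with generators $A,B,C$ and these six relations.

The algebra $\A$ is one of the $\mathbb Z_3$-symmetric down-up algebras of \cite{z3}, which are built from the down-up algebras of Benkart and Roby \cite{br}. In \cite{z3} they are related to the $\mathfrak{sl}_3$ loop algebra, $U_q(\mathfrak{sl}_2)$, $U_q(A_2^{(1)})$, and several other algebras. As far as we know, neither a basis of $\A$ nor a classification of its finite-dimensional irreducible modules was available. We have three main results: (i) a basis of $\A$; (ii) the classification; (iii) the existence of rotators and reflectors on every finite-dimensional irreducible module.

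The classification rests on the following construction. Given an $\A$-module $W$ and a nonzero $u\in\F$, put $\mu=(1-q)u$ and $\nu=(1-q^{-1})u^{-1}$. Then the matrices
\begin{equation}\label{eq:ext}
\begin{gathered}
A'=\begin{pmatrix}qA&\mu&0\\0&A&0\\0&\nu&q^{-1}A\end{pmatrix},\qquad
B'=\begin{pmatrix}q^{-1}B&0&\nu\\0&qB&\mu\\0&0&B\end{pmatrix},\\
C'=\begin{pmatrix}C&0&0\\ \nu&q^{-1}C&0\\ \mu&0&qC\end{pmatrix}
\end{gathered}
\end{equation}
turn $W^3$ into an $\A$-module $W[u]$. We write $W[u_1,\ldots,u_n]$ for $W[u_1]\cdots[u_n]$. We apply the construction to five {\it ground modules} $S_\varepsilon$, where
\[
\varepsilon\in\{0,\ 1,\ -1,\ q^{-1/2},\ -q^{-1/2}\}.
\]
The first three have dimension one, with $A=B=C=\varepsilon$. The last two have dimension two. The module $S_\varepsilon[u_1,\ldots,u_n]$ has a distinguished composition factor, called its principal factor. Theorem \ref{thm:main} states the following.

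\medskip
\noindent{\it The principal factor of $S_\varepsilon[u_1,\ldots,u_n]$ depends up to isomorphism only on $\varepsilon$ and the polynomial $P=\prod_{i=1}^n(1-u_i^3t)$. Every finite-dimensional irreducible $\A$-module arises from exactly one pair $(\varepsilon,P)$.}
\medskip

The maps $A,B,C$ are nilpotent for $\varepsilon=0$, and diagonalizable and invertible otherwise. For generic $P$ of degree $n$ the dimension is $3^n\dim S_\varepsilon$. The LR triples of diameter $d$ are the modules with $\varepsilon=0$ and $P=\prod_{i=1}^d(1\pm q^{-i-1/2}t)$. Thus they are two points of a $d$-parameter family.

Our plan of proof is borrowed from \cite{aug}: show that the algebra acting on an extreme eigenspace is commutative, and read a polynomial off its action. To carry out this plan we bound the size of that algebra using Beck's PBW theorem \cite{beck}, and show with (\ref{eq:ext}) that the bound is attained. We do not treat roots of unity, including $q=1$, nor the other families of relations in \cite[Section~32]{lrt}.

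Section 2 collects some elementary facts. In Sections 3, 4 we obtain the basis and study a filtration of $\A$. Section 5 concerns the modules $W[u]$, and Section 6 the extreme eigenspace. Sections 7, 8 treat the nilpotent and invertible modules. Section 9 contains the classification, and Section 10 returns to LR triples, rotators, and reflectors. In Section 11 we explain why the coefficients in (\ref{eq:r1}), (\ref{eq:r2}) are special.

\section{Preliminaries}

We keep $\F$, $q$, $\A$ as above, and fix a square root $q^{1/2}$. Put $\gamma=(1-q)(1-q^2)$ and $(a;q)_n=\prod_{i=0}^{n-1}(1-aq^i)$. Denote the left-hand sides of (\ref{eq:r1}), (\ref{eq:r2}) by $R_1(X,Y)$, $R_2(X,Y)$. From now on {\it irreducible} means finite-dimensional and irreducible. The algebra $\A$ has an automorphism $A\mapsto B\mapsto C\mapsto A$, and an antiautomorphism $\dagger$ that swaps $A,B$ and fixes $C$.

\begin{definition}
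For elements $X,Y$ of an algebra, put
\[
K_{XY}=1-\frac{XY-qYX}{1-q},\qquad L_{XY}=1+q-\frac{XY-q^2YX}{1-q}.
\]
In $\A$ we abbreviate $K=K_{AB}$ and $L=L_{AB}$.
\end{definition}

\begin{lemma}\label{lem:KL}
We have $XY=1+qK_{XY}-L_{XY}$ and $YX=1+q^{-1}(K_{XY}-L_{XY})$. Moreover the conditions below are equivalent, and they imply that $K_{XY}$, $L_{XY}$ commute:
\begin{enumerate}
\item[\rm(i)] $X,Y$ satisfy {\rm(\ref{eq:r1}), (\ref{eq:r2})};
\item[\rm(ii)] $XK_{XY}=q^2K_{XY}X$ and $K_{XY}Y=q^2YK_{XY}$;
\item[\rm(iii)] $XL_{XY}=qL_{XY}X$ and $L_{XY}Y=qYL_{XY}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Expand each expression in $X,Y$. For the last claim, (ii) shows that $K_{XY}$ commutes with $XY$ and $YX$.
\end{proof}

\begin{lemma}\label{lem:two}
On an irreducible $\A$-module, $A,B,C$ are all nilpotent or all invertible.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:KL}, both $A^{n+1}B$ and $A^{n+1}C$ lie in $\A A^n$. So the generalized kernel of $A$ is a submodule, and $A$ is nilpotent or invertible. The same holds for $B,C$. Let $(X,Y)$ be a cyclic pair with $X$ invertible. Then $K_{XY}$ is similar to $q^2K_{XY}$ and $L_{XY}$ is similar to $qL_{XY}$, so both are nilpotent. They commute, so $XY=1+qK_{XY}-L_{XY}$ is invertible. Hence $Y$ is invertible.
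\end{proof}

We call the module {\it nilpotent} or {\it invertible} accordingly.

\section{A basis for $\A$}

In this section the subscripts $1,2,3$ are read modulo $3$. For $c=(c_1,c_2,c_3)\in\F^3$ let $\A(c)$ be the algebra with generators $X_1,X_2,X_3$ and relations
\[
R_1(X_i,X_{i+1})=c_i\gamma X_i,\qquad R_2(X_i,X_{i+1})=c_i\gamma X_{i+1}.
\]
Thus $\A=\A(1,1,1)$. Put $\U=\A(0,0,0)$, and call its generators $e_1,e_2,e_3$. We grade $\U$ by $\mathbb Z^3=\bigoplus_i\mathbb Z\alpha_i$, with $\deg e_i=\alpha_i$. Define a bilinear form on $\mathbb Z^3$ by
\[
(\alpha_i|\alpha_i)=(\alpha_i|\alpha_{i+1})=1,\qquad(\alpha_i|\alpha_{i+2})=-2.
\]
This form satisfies
\begin{equation}\label{eq:key}
(\alpha_i|\beta)=(\beta|\alpha_{i+1})\qquad(\beta\in\mathbb Z^3).
\end{equation}
For $x\in\U$ of degree $\beta$ put $k_i(x)=q^{(\alpha_i|\beta)}x$ and $\ad_i x=e_ix-k_i(x)e_i$. The relations of $\U$ say that $\ad_i^2e_j=0$ for $i\ne j$. We will use two {\it weight} functions,
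\[
\omega_K(\beta)=(\alpha_1+\alpha_2|\beta),\qquad \omega_B(\beta)=(\alpha_2|\beta).
\]
Their values on $\alpha_1,\alpha_2,\alpha_3$ are $-1,2,-1$ and $-2,1,1$, respectively.

For the product $x\circ y=q^{-(\deg x|\deg y)/2}xy$, the relations of $\U$ become the quantum Serre relations of type $A_2^{(1)}$ with parameter $q^{1/2}$. So $(\U,\circ)$ is the positive part of $U_{q^{1/2}}(\widehat{\mathfrak{sl}}_3)$. We quote two facts about it, transferred to $\U$.

\begin{enumerate}
\item[(U1)] Put $\delta=\alpha_1+\alpha_2+\alpha_3$. There is a root vector in each degree $k\delta+\alpha_i$ $(k\ge0)$ and $k\delta-\alpha_i$ $(k\ge1)$, and there are two in each degree $k\delta$ $(k\ge1)$, such that the ordered monomials in the root vectors form a basis of $\U$. Given $\omega\in\{\omega_K,\omega_B\}$, we may choose the vectors and their order so that positive weights come first, then the degrees $k\delta$, then negative weights.
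\item[(U2)] Give $\U\otimes\U$ the product $(x\otimes y)(x'\otimes y')=q^{(\deg y|\deg x')}xx'\otimes yy'$. There is an algebra homomorphism $\Delta:\U\to\U\otimes\U$ with $\Delta e_i=e_i\otimes1+1\otimes e_i$.
\end{enumerate}

Fact (U1) is Beck's theorem \cite[Proposition~3]{beck}; see also \cite{bcp}, and \cite[Section~2.3]{hj} for the setting of a scalar $q$ that is not a root of unity. For $\omega_B$ take $\alpha_2,\alpha_3$ as the finite simple roots. For $\omega_K$ take $\alpha_3,\alpha_1$, and apply the antiautomorphism of $(\U,\circ)$ that fixes the generators. Fact (U2) expresses that the Serre elements are primitive \cite[Chapter~1]{lus}.

We now let $\A(c)$ act on $\U$. The action is modelled on the star products of Kolb and Yakimov \cite{ky}, with a rotation of the Dynkin diagram in place of their involution. Let $\ell_i$ be left multiplication by $e_i$. The part of $\Delta x$ whose first factor has degree $\alpha_{i+1}$ has the form $e_{i+1}\otimes y$; put $f_i(x)=(1-q)y$. By (\ref{eq:key}) we have $f_i(xy)=f_i(x)y+k_i(x)f_i(y)$. In particular,
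\begin{equation}\label{eq:fl}
f_i\ell_j=q^{(\alpha_i|\alpha_j)}\ell_jf_i+(1-q)\delta_{j,i+1}.
\end{equation}

\begin{lemma}\label{lem:action}
The algebra $\A(c)$ acts on $\U$ by $X_i=\ell_i+c_if_i$.
\end{lemma}
\begin{proof}
By cyclic symmetry it is enough to check the relations for $X_1,X_2$. By (\ref{eq:fl}),
\[
f_1\ell_1=q\ell_1f_1,\quad f_1\ell_2=q\ell_2f_1+1-q,\quad f_2\ell_1=q^{-2}\ell_1f_2,\quad f_2\ell_2=q\ell_2f_2.
\]
Moving each $\ell_j$ to the left by these rules, we obtain
\begin{align*}
R_1(X_1,X_2)&=R_1(\ell_1,\ell_2)+c_1\gamma\ell_1+c_1^2\gamma f_1+c_1^2c_2R_1(f_1,f_2),\\
R_2(X_1,X_2)&=R_2(\ell_1,\ell_2)+c_1\gamma\ell_2+c_1c_2\gamma f_2+c_1c_2^2R_2(f_1,f_2).
\end{align*}
For $m=1,2$ we have $R_m(\ell_1,\ell_2)=0$. When $\ell_j$ is moved to the left through $R_m(f_1,f_2)$ by (\ref{eq:fl}), the terms quadratic in $f_1,f_2$ cancel. So $R_m(f_1,f_2)\ell_j\in\F\,\ell_jR_m(f_1,f_2)$ for $j=1,2,3$. Since $R_m(f_1,f_2)$ kills $1$, it is zero.
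\end{proof}

\begin{theorem}\label{thm:pbw}
The map $\A(c)\to\U$, $a\mapsto a1$ is a bijection, and the graded algebra of $\A(c)$ for the word length filtration is $\U$. In particular, the ordered monomials in any lifts of the root vectors form a basis of $\A$.
\end{theorem}
\begin{proof}
The defining relations give a surjection $\U\to{\rm gr}\,\A(c)$. A word in the $X_i$ sends $1$ to the same word in the $e_i$, plus shorter words. So $a\mapsto a1$ induces a map ${\rm gr}\,\A(c)\to\U$ that is a left inverse of this surjection.
\end{proof}

Let $H$ be the subalgebra of $\U$ generated by $e_1,e_2$, and put $e_{12}=\ad_1e_2$. Then $e_1e_{12}=q^2e_{12}e_1$ and $e_{12}e_2=q^2e_2e_{12}$, and $H$ has the usual type $A_2$ basis $e_2^ie_{12}^je_1^k$. By Lemma \ref{lem:KL}, the down-up algebra defined by (\ref{eq:r1}), (\ref{eq:r2}) for the single pair $(A,B)$ is spanned by the elements $B^iK^jA^k$. Theorem \ref{thm:pbw} therefore shows that it embeds in $\A$.

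\section{The subalgebra $N$}

\begin{definition}
Let $N$ be the subalgebra of $\U$ generated by the elements $\ad_{i_1}\cdots\ad_{i_m}e_3$, where $m\ge0$ and each $i_j\in\{1,2\}$. Let $N_n$ be the part of $N$ that has degree $n$ in $e_3$.
\end{definition}

The maps $\ad_1,\ad_2,f_1$ are skew derivations. We have $f_1e_3=0$ and
\begin{equation}\label{eq:fad}
f_1\ad_1=q\ad_1f_1,\qquad f_1\ad_2=q\ad_2f_1+(1-q)(1-k_1k_2).
\end{equation}
Hence each $N_n$ is invariant under $\ad_1,\ad_2,f_1$. The next lemma is an instance of Radford's decomposition \cite{rad}.

\begin{lemma}\label{lem:NH}
Multiplication $N\otimes H\to\U$ is bijective. Each $N_n$ has finite dimension.
\end{lemma}
\begin{proof}
The space $NH$ contains $1$ and is invariant under $\ell_1,\ell_2,\ell_3$, so it equals $\U$. Let $\Delta'$ be $\Delta$ followed by the homomorphism that sends $e_3\mapsto0$ in the second factor. If $x$ is homogeneous and $\Delta'x=x\otimes1$, then $\Delta'(\ad_ix)=\ad_ix\otimes1$ for $i=1,2$. So $\Delta'x=x\otimes1$ for all $x\in N$. For homogeneous $h\in H$, the element $\Delta'(xh)$ is therefore $x\otimes h$ plus terms whose second factor is shorter than $h$. This gives injectivity.

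By (U1), the Hilbert series of $N$ is now that of a polynomial ring in the root vectors that involve $e_3$. Only finitely many of these have a given degree in $e_3$.
\end{proof}

Define integers $p_n$ by $\sum_np_nt^n=\prod_{k\ge1}(1-t^k)^{-2}$.

\begin{lemma}\label{lem:ss}
Fix $\omega\in\{\omega_K,\omega_B\}$, and let $N^+$ be the span of the homogeneous elements of $N$ with positive weight. The weight zero part of $N_n$ has dimension at most $p_n$ modulo $N^+N$.
\end{lemma}
\begin{proof}
Define $\U^+$ in the same way. By (U1), the weight zero part of $\U/\U^+\U$ is spanned by the monomials in the root vectors of degrees $k\delta$. There are $p_n$ such monomials of degree $n$ in $e_3$. So it suffices to find a degree preserving surjection $\pi:\U\to N$ with $\pi(\U^+\U)\subseteq N^+N$.

Let $H_+$ and $H_-$ be the subalgebras generated by those of $e_2,e_{12},e_1$ that have positive and negative weight, respectively. Then $e_2\in H_+$, $e_1\in H_-$, and $H\cong H_+\otimes H_-$. For $x\in N$,
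\begin{align*}
e_2x&=k_2(x)e_2+\ad_2x,\\
e_{12}x&=k_1k_2(x)e_{12}+(1-q^{-1})(\ad_1k_2x)e_2+(\ad_1\ad_2-q\ad_2\ad_1)x.
\end{align*}
Therefore $NH_+\subseteq H_+N$. By Lemma \ref{lem:NH} and a dimension count, multiplication $H_+\otimes N\otimes H_-\to\U$ is bijective. Let $\pi$ be the projection onto $N$ that takes the constant term of each outer factor.

Consider a product $hxh'$ of homogeneous elements of $H_+,N,H_-$ that has positive weight. If $h$ is not constant, then $\pi(hxh'\U)=0$. Otherwise $x\in N^+$. In that case $xh'\U$ lies in the span of the products $xh_1x_1h_1'$, with $h_1,x_1,h_1'$ homogeneous in $H_+,N,H_-$. Since $xh_1\in H_+N$, the image of such a product under $\pi$ is a scalar multiple of $\pi(xh_1)x_1$. This lies in $N^+N$.
\end{proof}

We now relate $N$ to $\A$. Let $\A_n$ be the span of the words in $A,B,C$ that contain $C$ at most $n$ times, with $\A_{-1}=0$. Put $G_n=\A_n/\A_{n-1}$, and let $G=\bigoplus_nG_n$ be the associated graded algebra.

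\begin{proposition}\label{prop:bar}
There is an algebra homomorphism $N\to G$, $x\mapsto\bar x$ such that $G_n=\overline{N_n}\,\A_0$ for all $n$. For $x\in N$ of degree $\beta$,
\begin{align}
B\bar x&=q^{\omega_B(\beta)}\bar xB+\overline{\ad_2x},\label{eq:Bx}\\
K\bar x&=q^{\omega_K(\beta)}\bar xK+\overline{x'}B+\overline{x''},\label{eq:Kx}
\end{align}
where $x',x''\in N$ have degrees $\beta+\alpha_1$ and $\beta+\alpha_1+\alpha_2$.
\end{proposition}
\begin{proof}
The algebra $G$ is a quotient of $\A(1,0,0)$, so we may work in the latter. By Theorem \ref{thm:pbw} it is the algebra of operators on $\U$ generated by $A=\ell_1+f_1$, $B=\ell_2$, $C=\ell_3$. Identify $x\in N$ with left multiplication by $x$, and put $\partial=\ad_1+f_1$. Then
\begin{equation}\label{eq:AB}
Ax=k_1(x)A+\partial x,\qquad Bx=k_2(x)B+\ad_2x.
\end{equation}
The map $f_1$ lowers the total degree. So by (\ref{eq:AB}) and induction on the total degree, each $x\in N_n$ is a linear combination of words that contain $C$ exactly $n$ times. This gives the homomorphism. By (\ref{eq:AB}) the space $\overline N\A_0$ is a left ideal of $G$, so it equals $G$.

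It remains to prove (\ref{eq:Kx}). From (\ref{eq:AB}) and $k_1\ad_2=q\ad_2k_1$,
\[
(AB-qBA)x=k_1k_2(x)(AB-qBA)+(\partial k_2-qk_2\partial)(x)\,B+(\partial\ad_2-q\ad_2\partial)x.
\]
Since $f_1k_2=qk_2f_1$, we have $\partial k_2-qk_2\partial=(1-q^{-1})\ad_1k_2$. Evaluate the last term by (\ref{eq:fad}) and substitute $AB-qBA=(1-q)(1-K)$. The terms in $x-k_1k_2(x)$ cancel, and we get (\ref{eq:Kx}) with $x'=q^{-1}\ad_1k_2x$ and $x''=(q-1)^{-1}(\ad_1\ad_2-q\ad_2\ad_1)x$.
\end{proof}

\section{The modules $W[u]$}

In this section and the next, $Z$ stands for $K$ or $B$, and $\lambda$ is a nonzero scalar.

\begin{definition}
A {\it $(Z,\lambda)$-module} is an $\A$-module $W=\bigoplus_{i\ge0}W_i$ such that $W_0\ne0$, each $W_i$ has finite dimension, and $Z=\lambda q^i$ on $W_i$. Let $E_i$ be the projection onto $W_i$. We call $W$ {\it sharp} if $\dim W_0=1$. In that case we write $E_0=v\xi$, with $v\in W_0$ and $\xi\in W^*$, and put $\langle a\rangle=\xi av$ for $a\in\A$.
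\end{definition}

\begin{lemma}\label{lem:ext}
The matrices {\rm(\ref{eq:ext})} define an $\A$-module $W[u]$. If $W$ is a $(Z,\lambda)$-module, then $W[u]$ is a $(Z,\lambda/q)$-module, and
\[
\sum_i\dim W[u]_i\,t^i=(1+t+t^2)\sum_i\dim W_i\,t^i.
\]
\end{lemma}
\begin{proof}
Shifting the rows and columns cyclically while sending $A\mapsto B\mapsto C\mapsto A$ has the effect $A'\mapsto B'\mapsto C'\mapsto A'$. So we need only consider $A',B'$. Using $\mu\nu=-(1-q)^2/q$, we find that $K'=K_{A'B'}$ is
\[
K'=\begin{pmatrix}K&\mu B+\frac{q\nu^2}{1-q}&\nu A-\frac{\mu^2}{1-q}\\0&qK&0\\0&0&q^{-1}K\end{pmatrix}.
\]
The $(1,2)$-entry of $A'K'-q^2K'A'$ and the $(1,3)$-entry of $K'B'-q^2B'K'$ are $q\mu$ and $\nu$ times $AB-qBA-(1-q)(1-K)$, which is zero. The other entries vanish because $AK=q^2KA$ and $KB=q^2BK$. Now apply Lemma \ref{lem:KL}.

Let $w\in W_i$ and $b=\lambda q^i$. First take $Z=K$, so that $Aw\in W_{i-2}$ and $Bw\in W_{i+2}$. The maps $K-q^{\pm1}b$ are invertible on $W_{i-2}+W_i+W_{i+2}$. Hence $K'$ has eigenvectors of the form $(*,0,w)$, $(w,0,0)$, $(*,w,0)$, with eigenvalues $b/q,b,qb$. Next take $Z=B$. Then
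\begin{equation}\label{eq:Beig}
(w,0,0),\qquad \bigl(w/(ub),\ uw/b,\ w\bigr),\qquad(0,w,0)
\end{equation}
are eigenvectors of $B'$ with eigenvalues $b/q,b,qb$. In both cases these vectors span $W[u]$.
\end{proof}

We need one sharp $(Z,\lambda)$-module $M_Z(\lambda)$ for each $Z$ and $\lambda$. It will have a basis $\{v_i\}_{i\ge0}$, and we put $v_{-1}=0$. Let $\kappa=q^{-1/2}-q^{1/2}$.

\begin{example}\label{ex:MK}
On $M_K(\lambda)$ put $Av_i=v_{i-1}$ and $Bv_i=(1-q^{i+1})(1-\lambda q^i)v_{i+1}$. Then $Kv_i=\lambda q^{2i}v_i$. Put
\[
C=\bigl(qA+q^{-1}B+\kappa^{-1}(qBA-q^{-1}AB)\bigr)K^{-1}.
\]
For $\lambda=q^{-d}$ with $d\ge2$, the span of $v_0,\ldots,v_d$ is invariant. By \cite[Proposition~32.1]{lrt}, the maps act there as $\kappa$ times ${\rm NBG}_d(\F;q)$, and satisfy the relations of $\A$. For fixed $i$, a relation applied to $v_i$ amounts to the vanishing of some Laurent polynomials in $\lambda$. These have infinitely many roots, so the relations hold for every $\lambda$.
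\end{example}

\begin{example}\label{ex:MB}
On $M_B(\lambda)$ put
\begin{gather*}
Bv_i=\lambda q^iv_i,\qquad Cv_i=\lambda^{-1}q^{-i}v_i+v_{i+1},\\
Av_i=\lambda^{-1}q^{-i}v_i+(1-q^{-i})(1-\lambda^{-2}q^{1-i})v_{i-1}.
\end{gather*}
Direct calculation gives $K_{XY}=0$ for each cyclic pair; these are the equitable relations of \cite{equit}. So $M_B(\lambda)$ is an $\A$-module by Lemma \ref{lem:KL}.
\end{example}

\begin{definition}
Let $S_0$ be the one-dimensional module with $A=B=C=0$. It is a sharp $(K,1)$-module. If $\varepsilon^2=q^{-e}$ with $e\in\{0,1\}$, then the $v_i$ with $i>e$ span a submodule of $M_B(\varepsilon)$. Let $S_\varepsilon$ be the quotient. It is a sharp irreducible $(B,\varepsilon)$-module.
\end{definition}

\begin{definition}\label{def:principal}
Let $W$ be a finite-dimensional sharp $(Z,\lambda)$-module. Its {\it principal factor} is the unique composition factor on which $Z$ has the eigenvalue $\lambda$.
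\end{definition}

The principal factor is a sharp $(Z,\lambda)$-module. It has the same values $\langle a\rangle$ as $W$, since $E_0$ is a polynomial in $Z$ and $E_0aE_0=\langle a\rangle E_0$.

\section{The action on $W_0$}

For a $(Z,\lambda)$-module $W$ put $T_n=E_0\A_nE_0$. On any finite-dimensional subspace of $W$, each $E_i$ acts as a polynomial in $Z$, and $Z\in\A_0$. Hence $T_mT_n\subseteq T_{m+n}$.

\begin{proposition}\label{prop:bound}
We have $\dim(T_n/T_{n-1})\le p_n$ for $n\ge0$.
\end{proposition}
\begin{proof}
Write $\omega(x)=\omega_Z(\deg x)$. For $g\in G_n$ represented by $a\in\A_n$, let $[g]_i$ be the class of $E_0aE_i$ modulo $E_0\A_{n-1}E_i$. For homogeneous $x\in N_n$, equations (\ref{eq:Bx}), (\ref{eq:Kx}) give
\begin{equation}\label{eq:step}
\lambda(1-q^{i+\omega(x)})[\bar x]_i=
\begin{cases}
[\overline{\ad_2x}]_i&\text{if }Z=B;\\
[\overline{x'}]_{i+2}B+[\overline{x''}]_i&\text{if }Z=K.
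\end{cases}
\end{equation}
In each term on the right, the subscript plus the weight is $i+\omega(x)+1$, and the total degree exceeds that of $x$. Since $N_n$ has finite dimension, descending induction on the total degree shows that $[\bar x]_i=0$ whenever $i+\omega(x)>0$.

In particular, if $\omega(x)>0$ then $[\bar x]_i=0$ for all $i$. For homogeneous $y\in N$, insert $\sum_iE_i$ between representatives of $\bar x$ and $\bar y$. Only finitely many terms contribute to $[\overline{xy}]_0$, and in each we may replace $E_i$ by a polynomial in $Z$. It follows that $[\overline{xy}]_0=0$. So the map $N_n\to T_n/T_{n-1}$, $x\mapsto[\bar x]_0$ kills $N^+N\cap N_n$.

We claim that this map is surjective. Recall that $G_n=\overline{N_n}\A_0$. If $Z=B$, then $K,L$ kill $W_0$, so $A$ acts on $W_0$ as $\lambda^{-1}$. Thus $\A_0E_0=\F E_0$, and the claim holds. If $Z=K$, then $AE_0=0$, so $\A_0E_0=\F[B]E_0$. Also $E_0B=0$, so by (\ref{eq:Bx}),
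\begin{equation}\label{eq:absorb}
[\bar xB^{j+1}]_0\in\F\,[\overline{\ad_2x}\,B^j]_0\qquad(j\ge0).
\end{equation}
The claim follows by induction on $j$.

Finally suppose $\omega(x)<0$. By (\ref{eq:step}) with $i=0$, together with (\ref{eq:absorb}) when $Z=K$, we have $[\bar x]_0=[\bar y]_0$ for some $y\in N_n$ of weight $\omega(x)+1$. So the weight zero part of $N_n$ already maps onto $T_n/T_{n-1}$. Lemma \ref{lem:ss} completes the proof.
\end{proof}

\begin{definition}
A {\it coordinate system} for $(Z,\lambda)$ consists of elements $g_j,h_j\in\A_j$ $(j\ge1)$ with the following property. For each $n\ge1$, the $2n$ scalars $\langle g_j\rangle,\langle h_j\rangle$ $(1\le j\le n)$, computed in the sharp $(Z,\lambda)$-module
\begin{equation}\label{eq:test}
M_Z(\lambda q^{2n})[u_1,\ldots,u_{2n}],
\end{equation}
are algebraically independent as functions of $u_1,\ldots,u_{2n}$.
\end{definition}

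\begin{proposition}\label{prop:rigid}
Assume that $(Z,\lambda)$ has a coordinate system. Then every irreducible $(Z,\lambda)$-module is sharp, and is determined up to isomorphism by the scalars $\langle g_j\rangle,\langle h_j\rangle$ $(j\ge1)$.
\end{proposition}
\begin{proof}
Let $V,V'$ be irreducible $(Z,\lambda)$-modules, and fix $n$. Give $E_0g_jE_0$ and $E_0h_jE_0$ degree $j$. There are $p_0+\cdots+p_n$ ordered monomials of degree at most $n$ in these elements. By assumption they are linearly independent on some finite direct sum $M$ of modules (\ref{eq:test}). Apply Proposition \ref{prop:bound} to $W=V\oplus V'\oplus M$. We find that the monomials form a basis of $T_n$, and that restriction to $M_0$ is injective on $T_n$.

On $M_0$ every element of $T_n$ is a diagonal matrix. So $T_a$ commutes with $T_b$ whenever $a+b\le n$. Since $n$ is arbitrary, $E_0\A E_0$ acts on $V_0$ as a commutative algebra, and has a common eigenvector $w$ there. As $V_0=E_0\A w$, the module $V$ is sharp. So is $V'$.

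Now assume that $\langle g_j\rangle,\langle h_j\rangle$ agree on $V$ and $V'$. The monomials span $T_n$, so $\langle a\rangle$ agrees on $V$ and $V'$ for all $a\in\A$. By irreducibility the annihilator of $v$ is $\{a\in\A:\langle ba\rangle=0\text{ for all }b\in\A\}$. Thus $V,V'$ are quotients of $\A$ by the same left ideal.
\end{proof}

\section{The nilpotent modules}

The first lemma belongs to the representation theory of down-up algebras \cite{br,cm}. We include its short proof.

\begin{lemma}\label{lem:strings}
For linear maps $A,B$ on a finite-dimensional space $V$, the following conditions are equivalent:
\begin{enumerate}
\item[\rm(i)] $A,B$ are nilpotent and satisfy {\rm(\ref{eq:r1}), (\ref{eq:r2})};
\item[\rm(ii)] $A,B$ is a direct sum of strings.
\end{enumerate}
\end{lemma}
\begin{proof}
On the string (\ref{eq:string}) we have $Kv_i=q^{2i-n}v_i$, so (ii) implies (i). Assume (i). The kernel of $A$ is invariant under $K$, and $L=q+K$ on it. For $w\in\ker A$, Lemma \ref{lem:KL} gives
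\begin{equation}\label{eq:ABi}
AB^iw=(1-q^i)B^{i-1}(1-q^{i-1}K)w,\qquad A^iB^iw=(q;q)_i(K;q)_iw.
\end{equation}
Since $B$ is nilpotent, $K$ is diagonalizable on $\ker A$, with eigenvalues of the form $q^{-n}$, $n\ge0$. Let $w$ be an eigenvector for $q^{-n}$. The vector $B^{n+1}w$ lies in $\ker A$, and $K$ multiplies it by $q^{n+2}$, so it is zero. Thus $w$ generates a string of diameter $n$. The strings generated by an eigenbasis of $\ker A$ have a direct sum $V'$, because $A$ is nilpotent.

Suppose $V'\ne V$. The same argument for $V/V'$ gives a generalized eigenvector $w\notin V'$ of $K$, with eigenvalue $q^{-n}$ $(n\ge0)$, such that $Aw\in V'$. In $V'$ the eigenspace of $K$ for $q^{-n-2}$ lies in $AV'$. So $w\in V'+\ker A=V'$, a contradiction.
\end{proof}

Let $V$ be a nilpotent irreducible $\A$-module. By Lemma \ref{lem:strings}, the largest $d$ with $X^d\ne0$ is the same for $X=A,B,C$. We call $d$ the {\it diameter} of $V$. Observe that $V$ is a $(K,q^{-d})$-module with $V_0=A^dV$.

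\begin{definition}\label{def:P}
For a sharp $(K,\lambda)$-module $W$ put
\[
P_W(t)=\sum_{j\ge0}\frac{q^{j(j-1)/2}\lambda^j\langle C^j\rangle}{(q;q)_j}\,t^j.
\]
\end{definition}

\begin{lemma}\label{lem:rec}
Let $W$ be a sharp $(K,\lambda)$-module. Write $F(a,j,b)$ and $F'(a,j,b)$ for $\langle A^aC^jB^b\rangle$ computed in $W$ and in $W[u]$.
\begin{enumerate}
\item[\rm(i)] $P_{W[u]}=(1-u^3t)P_W$.
\item[\rm(ii)] $F'(a,j,b)$ is equal to $c_-u^{-3}F(a-1,j-1,b-1)+c_+u^3F(a,j-1,b)$ plus a linear combination of the $F(a',j',b')$ with $j'\le j$. All coefficients are independent of $u$, terms with a negative argument are omitted, and $c_-\ne0$ if $a,j,b\ge1$.
\end{enumerate}
\end{lemma}
\begin{proof}
From the matrix $K'$, we may take $\xi'=(0,0,\xi)$ and $v'=(\sigma v,0,v)$, where $\sigma=\mu/(\nu\lambda)$. Put $[m]=(1-q^m)/(1-q)$ and $\{m\}=(1-q^{-m})/(1-q^{-1})$. Then
\begin{gather*}
\xi'(A')^a=\bigl(0,\ \nu\{a\}\xi A^{a-1},\ q^{-a}\xi A^a\bigr),\\
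(C')^j=\begin{pmatrix}C^j&0&0\\ \nu\{j\}C^{j-1}&q^{-j}C^j&0\\ \mu[j]C^{j-1}&0&q^jC^j\end{pmatrix},\\
(B')^bv'=\bigl(q^{-b}\sigma B^bv+\nu\{b\}B^{b-1}v,\ \ \mu[b]B^{b-1}v,\ \ B^bv\bigr).
\end{gather*}
The product of these has six terms. The scalars $\mu\nu$ and $\nu^2\sigma$ do not depend on $u$. So the only terms that depend on $u$ are
\[
\nu^3\{a\}\{j\}\{b\}F(a-1,j-1,b-1),\qquad q^{-a-b}\mu\sigma[j]F(a,j-1,b).
\]
Here $\mu\sigma=-q(1-q)u^3/\lambda$. This proves (ii). For $a=b=0$ we get
\[
F'(0,j,0)=q^jF(0,j,0)-q(1-q^j)\lambda^{-1}u^3F(0,j-1,0),
\]
which is (i).
\end{proof}

\begin{lemma}\label{lem:coordK}
For $d\ge0$, the elements $g_j=C^j$ and $h_j=A^mC^jB^m$, where $m=\max(d,j)$, form a coordinate system for $(K,q^{-d})$.
\end{lemma}
\begin{proof}
We work in the module (\ref{eq:test}) and put $z_i=u_i^3$. Order the Laurent monomials $\prod z_i^{a_i}$ lexicographically by $(-a_{2n},\ldots,-a_{n+1},a_1,\ldots,a_n)$. Let $1\le j\le n$. By Lemma \ref{lem:rec}(i), the leading monomial of $\langle g_j\rangle$ is $z_1\cdots z_j$.

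By Lemma \ref{lem:rec}(ii), every monomial in $\langle h_j\rangle$ has exponents in $\{-1,0,1\}$, and at most $j$ of these are nonzero. Apply that lemma $j$ times, and then use (\ref{eq:ABi}). The coefficient of $(z_{2n}\cdots z_{2n-j+1})^{-1}$ is found to be a nonzero multiple of $(q;q)_{m-j}(q^{j-d};q)_{m-j}$, which is nonzero by the choice of $m$. So this is the leading monomial of $\langle h_j\rangle$. The $2n$ leading monomials are multiplicatively independent, which gives the algebraic independence.
\end{proof}

\begin{proposition}\label{prop:nil}
A nilpotent irreducible $\A$-module $V$ of diameter $d$ is sharp. The series $P_V$ is a polynomial of degree exactly $d$, and it determines $V$ up to isomorphism.
\end{proposition}
\begin{proof}
Sharpness follows from Proposition \ref{prop:rigid} and Lemma \ref{lem:coordK}. So $A^d$ has rank one, and each cyclic pair has exactly one string of diameter $d$. For $X\in\{A,B,C\}$ write $X^d=v_X\xi_X$, with $v_X\in V$ and $\xi_X\in V^*$.

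Let $(X,Y)$ be a cyclic pair. Let $w_0,\ldots,w_d$ be the basis (\ref{eq:string}) of its longest string, and let $\eta_0,\ldots,\eta_d$ be the dual functionals that vanish on the other strings. Then $v_X,v_Y,\xi_X,\xi_Y$ are nonzero multiples of $w_0,w_d,\eta_d,\eta_0$. For $0\le j\le d$,
\begin{equation}\label{eq:flip}
Y^{d-j}w_0=\varphi_1\cdots\varphi_{d-j}\,X^jw_d,\qquad
\eta_dY^{d-j}=\varphi_{j+1}\cdots\varphi_d\,\eta_0X^j.
\end{equation}

To an ordering $(X_1,X_2,X_3)$ of $A,B,C$ attach the sequence $s_j=\xi_{X_1}X_2^jv_{X_3}$ $(0\le j\le d)$, defined up to a common nonzero factor. We have $s_0\ne0$. By (\ref{eq:flip}), swapping $X_2$ with $X_1$ or $X_3$ reverses the sequence and multiplies its terms by nonzero constants that depend only on $q,d,j$ and the orderings. Hence $s_d\ne0$, and any one of the six sequences determines the other five.

For the ordering $(B,C,A)$ we have $s_j/s_0=\langle g_j\rangle$. For the ordering $(A,C,B)$ we have $\varphi_1\cdots\varphi_d\,s_j/s_0=\langle h_j\rangle$. For $j>d$ both $g_j$ and $h_j$ vanish on $V$. So $P_V$ has degree $d$, and determines all $\langle g_j\rangle,\langle h_j\rangle$. By Proposition \ref{prop:rigid} it determines $V$.
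\end{proof}

\section{The invertible modules}

Let $W$ be a $(B,\lambda)$-module. By Lemma \ref{lem:KL},
\begin{equation}\label{eq:tri}
A=(1+qK-L)B^{-1},\qquad C=B^{-1}(1+qK_{BC}-L_{BC}).
\end{equation}
The maps $K,L,L_{BC},K_{BC}$ send $W_i$ into $W_{i-2},W_{i-1},W_{i+1},W_{i+2}$, respectively. So $A$ is diagonalizable. Let $\widetilde W_i$ be its eigenspace for $\lambda^{-1}q^{-i}$, with projection $\widetilde E_i$. Then $\widetilde W_0+\cdots+\widetilde W_i=W_0+\cdots+W_i$. Using also $C=(1+qK_{CA}-L_{CA})A^{-1}$, we obtain
\begin{equation}\label{eq:Ctri}
(C-\lambda^{-1}q^{-i})W_i\subseteq W_{i+1}+W_{i+2},\qquad
(C-\lambda q^i)\widetilde W_i\subseteq\widetilde W_{i+1}+\widetilde W_{i+2}.
\end{equation}

Assume that $W$ is sharp. By (\ref{eq:Ctri}) there are unique formal sums $w=\sum_jw_j$ and $\tilde w=\sum_j\tilde w_j$, with $w_j\in W_j$ and $\tilde w_j\in\widetilde W_j$, such that
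\[
w_0=\tilde w_0=v,\qquad Cw=\lambda^{-1}w,\qquad C\tilde w=\lambda\tilde w.
\]

\begin{definition}
With this notation, put $\tilde\xi=\xi\widetilde E_0$ and
\[
Q_W(t)=\sum_{j\ge0}\tilde\xi(w_j)t^j,\qquad \widetilde Q_W(t)=\sum_{j\ge0}\xi(\tilde w_j)t^j.
\]
Both series have constant term $1$.
\end{definition}

\begin{lemma}\label{lem:Qrec}
For a sharp $(B,\lambda)$-module $W$,
\begin{align*}
Q_{W[u]}(t)&=(1-t)(1+\lambda u^3t)\,Q_W(t/q),\\
\widetilde Q_{W[u]}(t)&=(1-t)(1+\lambda^{-1}u^{-3}t)\,\widetilde Q_W(qt).
\end{align*}
\end{lemma}
\begin{proof}
By (\ref{eq:ext}), the objects $w,\tilde w,\tilde\xi,\xi$ for $W[u]$ are, up to nonzero factors,
\[
(0,0,w),\qquad(0,\tilde w,0),\qquad(\tilde\xi,\,-\lambda u\tilde\xi,\,0),\qquad(\xi,\,0,\,-\lambda^{-1}u^{-1}\xi).
\]
Put $b=\lambda q^i$. By (\ref{eq:Beig}), the components of $(0,0,w_i)$ with index $i,i+1,i+2$ are
\[
\bigl(-w_i/(ub),0,0\bigr),\qquad\bigl(w_i/(ub),\,uw_i/b,\,w_i\bigr),\qquad(0,-uw_i/b,0).
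\]
Their contribution to the first series is $-(ub)^{-1}t^i(1-t)(1+\lambda u^3t)\,\tilde\xi(w_i)$. Likewise, the components of $(0,\tilde w_i,0)$ in the eigenspaces of $A'$ with index $i,i+1,i+2$ are
\[
(-ub\tilde w_i,0,0),\qquad(ub\tilde w_i,\,\tilde w_i,\,b\tilde w_i/u),\qquad(0,0,-b\tilde w_i/u).
\]
Their contribution to the second series is $-ub\,t^i(1-t)(1+\lambda^{-1}u^{-3}t)\,\xi(\tilde w_i)$. Sum over $i$ and normalize the constant terms.
\end{proof}

Let $W$ be a sharp $(B,\lambda q^m)$-module and $W'=W[u_1,\ldots,u_m]$. Iterating Lemma \ref{lem:Qrec} gives
\begin{align}
Q_{W'}(t)&=(t;q^{-1})_m\,Q_W(q^{-m}t)\prod_{i=1}^m(1+q\lambda u_i^3t),\label{eq:Q}\\
\widetilde Q_{W'}(t)&=(t;q)_m\,\widetilde Q_W(q^mt)\prod_{i=1}^m\bigl(1+(q\lambda u_i^3)^{-1}t\bigr).\label{eq:Qt}
\end{align}

\begin{lemma}\label{lem:coordB}
There is a coordinate system for $(B,\lambda)$ such that, in every sharp $(B,\lambda)$-module $W$, the scalars $\langle g_j\rangle$, $\langle h_j\rangle$ are the coefficients of $t^j$ in $Q_W$, $\widetilde Q_W$.
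\end{lemma}
\begin{proof}
By (\ref{eq:Ctri}),
\[
w_j=E_j\prod_{i=1}^j\frac{\lambda C-q^{-i}}{1-q^{-i}}\,v,\qquad
\tilde w_j=\widetilde E_j\prod_{i=1}^j\frac{\lambda^{-1}C-q^i}{1-q^i}\,v.
\]
Each product sends $v$ into $W_0+\cdots+W_{2j}$. On that space $E_j$ is a polynomial in $B$, and $\widetilde E_0,\widetilde E_j$ are polynomials in $A$. These polynomials can be chosen to depend only on $q,\lambda,j$. This gives the elements $g_j,h_j\in\A_j$.

Now work in (\ref{eq:test}), and let $\sigma_j$ be the elementary symmetric polynomials in $u_1^3,\ldots,u_{2n}^3$. By (\ref{eq:Q}), (\ref{eq:Qt}), the functions $\langle g_j\rangle,\langle h_j\rangle$ $(1\le j\le n)$ generate the same algebra as $\sigma_j$ and $\sigma_{2n-j}/\sigma_{2n}$ $(1\le j\le n)$. The fraction field of this algebra contains $\sigma_1,\ldots,\sigma_{2n}$, so it has transcendence degree $2n$.
\end{proof}

\begin{lemma}\label{lem:spec}
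Let $V$ be an invertible irreducible $\A$-module. Then $V$ is a sharp $(B,\lambda)$-module for a unique $\lambda$. The maps $A,B,C$ are diagonalizable, with the same eigenvalues and multiplicities. If $D$ is the largest index with $V_D\ne0$, then $\lambda^2q^D=1$ and $\dim V_D=1$.
\end{lemma}
\begin{proof}
Choose an eigenvalue $\lambda$ of $B$ such that no $\lambda q^{-i}$ $(i>0)$ is an eigenvalue. By (\ref{eq:tri}), the eigenspaces for $\lambda q^i$ $(i\ge0)$ span a submodule, which must be $V$. So $V$ is a $(B,\lambda)$-module, and $\lambda$ is unique. It is sharp by Proposition \ref{prop:rigid} and Lemma \ref{lem:coordB}.

We saw that $A$ is similar to $B^{-1}$. The same holds for the other cyclic pairs. So $A,B,C$ are similar to each other and to their inverses. Inversion reverses the order of the eigenvalues $\lambda q^i$, so $\lambda q^D=\lambda^{-1}$, and this eigenvalue is simple.
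\end{proof}

In Lemma \ref{lem:spec} write $D=2n+e$ with $e\in\{0,1\}$, and put $\varepsilon=\lambda q^n$. Then $\varepsilon^2=q^{-e}$. We call $\varepsilon$ the {\it type} of $V$.

From Example \ref{ex:MB} we find that $Q_{S_\varepsilon}$ is $1$ for $e=0$, and $1-t$ for $e=1$. So by (\ref{eq:Q}), the principal factor of $S_\varepsilon[u_1,\ldots,u_n]$ is an invertible irreducible module with $\lambda=\varepsilon q^{-n}$ and
\begin{equation}\label{eq:Qstd}
Q(t)=(t;q^{-1})_{n+e}\prod_{i=1}^n(1+q\lambda u_i^3t).
\end{equation}

\begin{proposition}\label{prop:inv}
Let $V$ be an invertible irreducible $\A$-module, with $\lambda,n,e,\varepsilon$ as above. There is a polynomial $P_V$, of degree exactly $n$ and with constant term $1$, such that
\[
Q_V(t)=(t;q^{-1})_{n+e}\,P_V(-q\lambda t).
\]
The pair $(\varepsilon,P_V)$ determines $V$ up to isomorphism.
\end{proposition}
\begin{proof}
By (\ref{eq:Ctri}) and $\lambda^2q^D=1$, the map $C$ acts on $V_D$ as $\lambda$, and on $\widetilde V_D$ as $\lambda^{-1}$. These eigenvalues are simple, so $V_D=\F\tilde w$ and $\widetilde V_D=\F w$. Thus $w\notin V_0+\cdots+V_{D-1}$, so $w_D$ is a nonzero multiple of $\tilde w$. Since $\tilde\xi(\tilde w)=1$, the polynomial $Q_V$ has degree exactly $D$.

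For $0\le k\le n$, the map $K^kL^{D-2k}$ kills $V_0+\cdots+V_{D-1}$ and sends $V_D$ into $V_0$. The maps with this property form a one-dimensional space; let $J$ span it. Write $K^kL^{D-2k}=r_kJ$ and $r=(r_0,\ldots,r_n)$.

For $m\ge0$ we have $Q_V(q^m)=\lambda^{-m}\tilde\xi B^mw$. Substitute $B=A^{-1}(1+qK-L)$. By Lemma \ref{lem:KL}, the power $B^m$ becomes a linear combination of the $K^kL^lA^{-m}$, with coefficients that depend only on $q,m$. We have $Aw=\lambda w$, and $K^kL^lw\in\widetilde V_{D-2k-l}$ is killed by $\tilde\xi$ unless $2k+l=D$. The values at $m=0,\ldots,D$ determine $Q_V$ linearly. So there is a linear map $\Lambda:\F^{n+1}\to\F[t]$, depending only on $q,\lambda$, such that
\begin{equation}\label{eq:Lam}
Q_V=\tilde\xi(Jw)\,\Lambda(r).
\end{equation}
Apply the same argument to $\widetilde Q_V(q^{-m})=\lambda^m\xi A^m\tilde w$, using $A=(1+qK-L)B^{-1}$ and $\tilde w\in V_D$. It gives $\widetilde Q_V=\xi(J\tilde w)\,\widetilde\Lambda(r)$, where $\widetilde\Lambda$ is linear and depends only on $q,\lambda$.

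Equation (\ref{eq:Lam}) holds for every irreducible $(B,\lambda)$-module. Hence the image of $\Lambda$ contains all the polynomials (\ref{eq:Qstd}). These span the multiples of $(t;q^{-1})_{n+e}$ of degree at most $D$, a space of dimension $n+1$. So $\Lambda$ is a bijection onto this space, and $P_V$ exists.

Finally, $(\varepsilon,P_V)$ determines $\lambda$ and $Q_V$. Since $\Lambda$ is injective, it determines $r$ up to a nonzero factor. As $\widetilde Q_V(0)=1$, it determines $\widetilde Q_V$. By Lemma \ref{lem:coordB} and Proposition \ref{prop:rigid}, it determines $V$.
\end{proof}

\section{The classification of the irreducible $\A$-modules}

A nilpotent irreducible module is said to have {\it type} $0$. For any irreducible $\A$-module $V$, we call $P_V$ from Definition \ref{def:P} or Proposition \ref{prop:inv} its {\it Drinfeld polynomial}.

\begin{theorem}\label{thm:main}
Sending a module to its type and Drinfeld polynomial gives a bijection between:
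\begin{enumerate}
\item[\rm(i)] the isomorphism classes of finite-dimensional irreducible $\A$-modules;
\item[\rm(ii)] the pairs $(\varepsilon,P)$ with $\varepsilon\in\{0,\pm1,\pm q^{-1/2}\}$, $P\in\F[t]$, and $P(0)=1$.
\end{enumerate}
For $P=\prod_{i=1}^n(1-u_i^3t)$ with all $u_i\ne0$, the module $V(\varepsilon,P)$ that corresponds to $(\varepsilon,P)$ is the principal factor of $S_\varepsilon[u_1,\ldots,u_n]$.
\end{theorem}
\begin{proof}
The map is defined and injective by Lemma \ref{lem:two} and Propositions \ref{prop:nil}, \ref{prop:inv}. Every $P$ in (ii) can be written in the stated form. For $\varepsilon\ne0$, the principal factor has invariants $(\varepsilon,P)$ by (\ref{eq:Qstd}). For $\varepsilon=0$, formula (\ref{eq:ext}) shows that $A$ is nilpotent on $S_0[u_1,\ldots,u_n]$. So the principal factor has type $0$, and its Drinfeld polynomial is $P$ by Lemma \ref{lem:rec}(i).
\end{proof}

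Next we consider the size of these modules.

\begin{proposition}
Let $V=V(\varepsilon,P)$ and $n=\deg P$, and put $e=\dim S_\varepsilon-1$. Then $\dim V_i$ is at most the coefficient of $t^i$ in $(1+t)^e(1+t+t^2)^n$. Equality holds for all $i$ when $(u_1,\ldots,u_n)$ lies in a certain nonempty Zariski open set.
\end{proposition}
\begin{proof}
The bound comes from Lemma \ref{lem:ext}. Irreducibility is an open condition, by Burnside's theorem. So by induction it is enough to show that, for irreducible $W$, the module $W[u]$ is irreducible for some $u$.

The matrices $u^{-1}A'$ and $u^{-1}(A')^2$ are polynomials in $u^{-1}$. Their constant terms have $(1,2)$-entries $1-q$ and $(1-q^2)A$, and all other entries zero. For $B'$ and $C'$ the same holds with the positions $(2,3)$ and $(3,1)$. Since $A,B,C$ generate ${\rm End}(W)$, these six constant terms generate ${\rm End}(W^3)$. Hence the six matrices generate ${\rm End}(W^3)$ for all but finitely many $u$.
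\end{proof}

\section{LR triples, rotators, and reflectors}

\begin{proposition}
Let $d=\deg P\ge1$. Then $A,B,C$ act on $V(\varepsilon,P)$ as an LR triple if and only if $\varepsilon=0$ and $P$ is one of
\[
\prod_{i=1}^d(1+q^{-i-1/2}t),\qquad\prod_{i=1}^d(1-q^{-i-1/2}t).
\]
\end{proposition}
\begin{proof}
Consider $\kappa$ times the LR triple ${\rm NBG}_d(\F;q)$; for $d=1$ use the triple in \cite[Lemma~24.2]{lrt}. By \cite[Lemma~13.56, Proposition~31.3]{lrt}, or by inspection for $d=1$,
\[
\langle C^j\rangle=\kappa^{-j}\,\frac{(q-1)^jq^{j(j-1)/2}}{(q;q)_j}\,\varphi_d\cdots\varphi_{d-j+1}
=q^{-j/2}\frac{(q;q)_d}{(q;q)_{d-j}}\qquad(0\le j\le d).
\]
The $q$-binomial theorem now gives the first polynomial. Negating $A,B,C$ gives the second.

Conversely, if $A,B,C$ act as an LR triple, then $\varepsilon=0$ and each cyclic pair is a single string of diameter $d$. This fixes the parameter array. By \cite[Proposition~15.9]{lrt}, the triple is then determined by its first Toeplitz number. By \cite[Lemma~15.16]{lrt} that number is determined up to sign, because for $d\ge2$ the coefficient of its square there is
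\[
1-\frac{\varphi_1}{\varphi_2}-\frac{\varphi_d}{\varphi_{d-1}}=\frac{(1-q)(1+q^{d+1})}{(1+q)(q^d-q)}\ne0.
\]
So there are no further examples.
\end{proof}

For LR triples, the following symmetries are constructed in \cite[Sections~22, 23]{lrt}. They survive for arbitrary multiplicities.

\begin{theorem}
Let $V$ be an irreducible $\A$-module.
\begin{enumerate}
\item[\rm(i)] There is an invertible $\Omega\in{\rm End}(V)$ such that $A\Omega=\Omega B$, $B\Omega=\Omega C$, $C\Omega=\Omega A$.
\item[\rm(ii)] For each of $A,B,C$ there is an antiautomorphism of ${\rm End}(V)$ that fixes this map and swaps the other two.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) Let $W^\rho$ be the module $W$ twisted by the cyclic automorphism of $\A$. The diameter of a nilpotent irreducible module, and the spectrum of an invertible one, are common to $A,B,C$. So $V$ and $V^\rho$ have the same $Z$ and $\lambda$. In particular $S_\varepsilon^\rho\cong S_\varepsilon$ by Theorem \ref{thm:main}. The cyclic symmetry of (\ref{eq:ext}) gives $W[u]^\rho\cong W^\rho[u]$. Therefore, if $V$ is the principal factor of $S_\varepsilon[u_1,\ldots,u_n]$, then $V^\rho$ is a composition factor of the same module on which $Z$ has the eigenvalue $\lambda$. Thus $V^\rho\cong V$.

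(ii) Let $a\in\A$ act on $V^*$ as the transpose of $a^\dagger$. This gives an irreducible module with the same $Z$ and $\lambda$ as $V$. The antiautomorphism $\dagger$ fixes $K,L,C$. In the nilpotent case, the scalars $\langle C^j\rangle={\rm tr}(E_0C^j)$ are therefore the same for $V$ and $V^*$. In the invertible case, the vector $r$ in (\ref{eq:Lam}) is the same up to a nonzero factor, so $Q_V=Q_{V^*}$. In both cases $V\cong V^*$ by Theorem \ref{thm:main}. Such an isomorphism is a nondegenerate bilinear form on $V$, whose adjoint map swaps $A,B$ and fixes $C$. The other two antiautomorphisms are obtained by cyclic symmetry.
\end{proof}

\section{Other down-up parameters}

For nonzero $r,s,\gamma'\in\F$, replace $q+q^2$, $q^3$, $\gamma$ in (\ref{eq:r1}), (\ref{eq:r2}) by $r+s$, $rs$, $\gamma'$. Let $\A'$ be the resulting algebra on $A,B,C$, and let $\mathcal D$ be the resulting down-up algebra on $A,B$. For $\{r,s\}=\{q,q^2\}$ we saw in Section 3 that the natural map $\mathcal D\to\A'$ is injective. A degenerate case in which this map has a kernel appears in \cite[Section~7]{z3}. We show that a kernel is present off finitely many curves, so Theorem \ref{thm:pbw} has no analog for generic $r,s$.

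\begin{theorem}
Assume that none of $r^2$, $s^2$, $r^2s^{-2}$, $rs$, $r^2s$, $rs^2$, $r^2s^{-1}$, $r^{-1}s^2$ is equal to $1$. Then $\mathcal D\to\A'$ is not injective.
\end{theorem}
\begin{proof}
After scaling the generators, we may take $\gamma'=(1-r)(1-s)$. Suppose the map is injective. For $X=B,C$, the span $\mathcal Y$ of $1,AX,XA$ satisfies $A\mathcal Y=\mathcal YA$. So $A^{m+1}X\in\A'A^m$ and $XA^{m+1}\in A^m\A'$. It follows that
\[
\mathcal I=\{x\in\A':A^mxA^m=0\text{ for some }m\}
\]
is an ideal, and that the powers of $A$ form an Ore set of regular elements in $\A'/\mathcal I$. The algebra $\mathcal D$ is a domain \cite{kmp}, so it embeds in the localization. We work there.

Let $\vartheta(x)=AxA^{-1}$. The relations that are quadratic in $A$ read
\[
(\vartheta-r)(\vartheta-s)(B-A^{-1})=0,\qquad(1-r\vartheta)(1-s\vartheta)(C-A^{-1})=0.
\]
So $B=A^{-1}(1+g+h)$ with $\vartheta g=rg$ and $\vartheta h=sh$, while $C-A^{-1}$ has components with eigenvalues $r^{-1},s^{-1}$. We have $AB=1+g+h$ and $BA=1+g/r+h/s$. In $\mathcal D$ the elements $1,AB,BA$ commute and are linearly independent \cite{br}. Hence $g,h$ are nonzero commuting elements of $\mathcal D$.

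In the relation $B^2C-(r+s)BCB+rsCB^2=\gamma'B$, take the component on which $\vartheta$ has eigenvalue $rs$. By our assumption, the only contributions come from $A^{-1}g$ and $A^{-1}h$ in the two factors $B$, together with $A^{-1}$ in the factor $C$. Using $gA^{-1}=rA^{-1}g$ and $hA^{-1}=sA^{-1}h$, we get
\[
-(r+s)(r-s)^2A^{-3}gh=0.
\]
So $gh=0$, which is impossible in the domain $\mathcal D$.
\end{proof}

\end{document}
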